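# Capture into resonance and exponential acceleration in rotating elliptic billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a rotating elliptic billiard whose semi-axes oscillate. For librating trajectories we find the condition for capture into each resonance in closed form. We prove that prescribed infinite sequences of captures and releases are performed by true trajectories. It follows that, if the angular velocity never vanishes, trajectories with exponentially growing energy exist if and only if the eccentricity is not constant. The rotation and the deformation may be arbitrarily small.

Billiards with moving walls are basic models for the loss of adiabatic invariance and for Fermi acceleration [1]. The ellipse is a test case, because all its frozen tables are integrable. Itin and Neishtadt [2] applied the theory of passage through resonances [3] to a slowly rotating and deforming ellipse, and observed captures numerically. That theory was proved for smooth systems, and [2] gives neither a proof that captures occur nor a condition for them. For a rotating rectangle, the same authors later argued on heuristic and numerical grounds that alternating between two resonances gives unlimited acceleration [4]. Acceleration in a non-rotating ellipse was seen numerically in [5]. In a smooth moving billiard the energy grows at most exponentially [6]. Exponential growth has been proved for frozen tables with a horseshoe [7] and for a rectangle with moving slits [8]. The closest rigorous result is that of Dettmann, Fain and Turaev [9], who obtained unbounded energy after adding to the ellipse a quartic term that destroys its integrability.

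Here the table is an exact ellipse at every instant. We determine when a librating trajectory can be captured (Theorems 1 and 2) and deduce exponential acceleration (Theorem 3, the main result). The use of two resonances is the idea of [4], with captures in place of scatterings. To construct trajectories we minimize an action with a changing cohomology class, following Mather [10] (see also [11]), and add a one-sided barrier at each capture.

Consider a particle reflecting elastically from an ellipse with a fixed centre, semi-axes $a(t)>b(t)>0$ and angular velocity $\omega(t)$. These functions are smooth and have a common period. Put $c=\sqrt{a^2-b^2}$ and $e=c/a$. We take the particle to be fast, so the small parameter of [2] becomes the inverse speed.

Pass to the rotating frame, divide lengths by $c(t)$, and use the time $\int dt/c^2$. We keep the letters $t,a,b,\omega$ for the new quantities. Reflections remain elastic, the foci are at $(\pm1,0)$, and up to a total derivative the Lagrangian is
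$$L=\tfrac12|\dot z|^2+\omega\,z\wedge\dot z-V, \tag{1}$$
where $V$ is $|z|^2$ times a smooth periodic function. The speed $h=|\dot z|$ is $c$ times the original speed, up to $O(1)$. Introduce elliptic coordinates
$$z=(\cosh v\cos u,\ \sinh v\sin u),\qquad 0<u<\pi,\quad |v|\le\beta(t).$$
Then $a=\cosh\beta=1/e$ and $b=\sinh\beta$. With $g=\cosh^2v-\cos^2u$, $p_u=g\dot u$ and $p_v=g\dot v$, define $m$ by
$$p_u^2=h^2(m-\cos^2u),\qquad p_v^2=h^2(\cosh^2v-m). \tag{2}$$

In the frozen billiard ($\beta$ constant, $\omega=V=0$), both $h$ and $m$ are conserved. We consider *librating* trajectories, $0<m<1$. They pass between the foci and have hyperbolic caustics. Put $k=\sqrt m$ and $\lambda=\sqrt{a^2-m}$. The actions are $I_1=hF_1$ and $I_2=hF_2$, where
$$F_1=\frac2\pi\int_0^{\arcsin k}\!\sqrt{m-\sin^2x}\,dx,\qquad F_2=\frac2\pi\int_0^\beta\!\sqrt{\cosh^2v-m}\,dv. \tag{3}$$
Let $K,E$ be the complete elliptic integrals of modulus $k$, and let
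$$\mu=\int_\beta^\infty\frac{dv}{\sqrt{\cosh^2v-m}}=\int_0^{\arcsin e}\frac{dx}{\sqrt{1-m\sin^2x}}.$$
Then $\partial_mF_1=K/\pi$ and $\partial_mF_2=-(K-\mu)/\pi$. Hence $\rho=I_1/I_2$ increases with $m$ from $0$ to its separatrix value $\rho_s(\beta)=1/(\cosh\beta-1)$. At fixed $m$ it decreases with $\beta$. In the cone $0<\rho<\rho_s$ the Hamiltonian $H_0(I,\beta)=h^2/2$ is smooth and homogeneous of degree two. Its frequencies $\Omega=\partial_IH_0$ are positive, and
$$r=\Omega_1/\Omega_2=1-\mu/K. \tag{4}$$

**Lemma 1.** *We have $\partial_mr>0$, and the Hessian of $H_0$ in $I$ is positive definite.*

*Proof.* The derivatives $\partial_m\ln\mu$ and $\partial_m\ln K$ are averages of the increasing function $\sin^2x/(2-2m\sin^2x)$, with the same weight, over $[0,\arcsin e]$ and $[0,\pi/2]$. So the first is smaller, and $\partial_mr>0$. The curve $h=1$ has slope $dI_2/dI_1=-r$, and therefore a negative second derivative. Homogeneity gives the second claim. ∎

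Write a resonance as $r=1-2q/N$, with coprime positive integers $q<N/2$. It exists when $\sin(\pi q/N)<e$, and it determines $m=m_r(\beta)$ and $\rho=\rho_r(\beta)$. Since $\partial_\beta\mu=-1/\lambda$,
$$m_r'=-\frac1{\lambda\,(\mu\,\partial_mK/K-\partial_m\mu)}<0,\qquad\text{and hence}\quad\rho_r'<0. \tag{5}$$

We use the classical parametrization by Jacobi functions [12]. Put $\cos u=k\operatorname{sn}\tau_1$, and let $\tau_2=\int|dv|/\sqrt{\cosh^2v-m}$ be counted from a collision with the upper wall. Both variables grow at the rate $h/g$, so $\xi=\tau_1-\tau_2$ is constant. Collisions occur at $\tau_2=2j(K-\mu)$, at the points
$$z_j=(-1)^j(ak\operatorname{sn}\theta_j,\ b\operatorname{dn}\theta_j),\qquad\theta_j=\xi-2j\mu. \tag{6}$$
At a resonance the polygon closes after $2N$ links, of total length $\ell=2\pi N(F_2+rF_1)$. The addition formulas give
$$\operatorname{sn}\theta_j\operatorname{dn}\theta_{j+1}-\operatorname{dn}\theta_j\operatorname{sn}\theta_{j+1}=\frac{\operatorname{sn}\mu\operatorname{dn}\mu}{\operatorname{cn}\mu}(\operatorname{cn}\theta_j+\operatorname{cn}\theta_{j+1}).$$
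Also $\operatorname{sn}\mu=1/a$, $\operatorname{cn}\mu=b/a$ and $\operatorname{dn}\mu=\lambda/a$. The signed area of the polygon is therefore
$$A(\xi)=\frac12\sum_{j=0}^{2N-1}z_j\wedge z_{j+1}=-k\lambda\sum_{j=0}^{2N-1}\operatorname{cn}\theta_j. \tag{7}$$

We now let the table move, and compute the drift across a resonance.

**Lemma 2.** *Let a trajectory start at the upper wall with $m-m_r=O(1/h)$. Over $2N$ links, $m-m_r(\beta(t))$ changes by $\Phi/h+O(h^{-2})$, where*
$$\Phi=\dot\beta P+\omega Q,\qquad P=4\lambda m\sum_{j=0}^{2N-1}\operatorname{cn}^2\theta_j-\ell m_r'>0,\qquad Q=4A'(\xi). \tag{8}$$

*Proof.* The trajectory stays within $O(1/h)$ of the frozen polygon. A collision preserves $p_u$ and changes $h^2$ by $-4\dot\beta h\lambda+O(1)$. By (2), it changes $m$ by
$$4\dot\beta\lambda(m-\cos^2u)/h+O(h^{-2})=4\dot\beta\lambda m\operatorname{cn}^2\theta_j/h+O(h^{-2}).$$
Over the $2N$ links, $m_r$ changes by $m_r'\dot\beta\ell/h+O(h^{-2})$.

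Between collisions, the Coriolis force preserves $h$ and adds $-2\omega p_v$ to $\dot p_u$. It therefore contributes $-4\omega h^{-2}\oint p_up_v\,dt$ to $m$. A shift $\delta\xi$ at fixed $\tau_2$ moves the points of the polygon by $\delta u=(p_u/h)\delta\xi$. Thus $\delta A=-\oint g\,\delta u\,dv$, that is, $A'=-h^{-1}\oint p_up_v\,dt$. The Coriolis contribution is $4\omega A'/h$. The other forces are bounded and contribute $O(h^{-2})$. ∎

We shall see that capture is governed by the zeros of $\Phi$. If $N$ is even, then $q$ is odd and $\theta_{j+N/2}=\theta_j-2qK$. Hence $Q\equiv0$, and $\Phi$ has the sign of $\dot\beta$.

If $N$ is odd, the $\theta_j$ run twice through the points $\xi+4Kj/N$ modulo $4K$. Let $K'$ be the complementary integral. We use the Fourier series [13]
$$k\operatorname{cn}\theta=\frac\pi K\sum_{n\text{ odd}}\frac{\cos(n\pi\theta/2K)}{\cosh(n\pi K'/2K)},\qquad \operatorname{dn}^2\theta=\frac EK+\frac{\pi^2}{K^2}\sum_{n\ge1}\frac{n\cos(n\pi\theta/K)}{\sinh(n\pi K'/K)}.$$
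Summation over $j$ keeps only the harmonics divisible by $N$. These form the same series for the modulus $\tilde k$ defined by $\tilde K'/\tilde K=NK'/K$. With $M=N\tilde K/K$ and $X=\tilde k\operatorname{sn}(M\xi,\tilde k)$, we obtain
$$\Phi=8\lambda M^2\left[\dot\beta\,(B-X^2)+\omega X\sqrt{1-X^2}\right], \tag{9}$$
$$B=1-\frac{\tilde E}{\tilde K}+\frac1{M^2}\left[N\Big(\frac EK-1+m\Big)-\frac{\ell m_r'}{8\lambda}\right].$$
Here $B>\tilde k^2$, because $P>0$. So for $\dot\beta\ne0$, the function $\Phi$ takes both signs exactly when
$$|\omega|>\kappa_r(\beta)\,|\dot\beta|,\qquad\kappa_r=\min_{0<X\le\tilde k}\frac{B-X^2}{X\sqrt{1-X^2}}. \tag{10}$$
The derivative of this quotient has the sign of $(2B-1)X^2-B$. The minimum point is therefore unique, and it depends continuously on $\beta$.

Note that $N$ is odd exactly when $r$ is a ratio of two odd integers. This selection rule is specific to librating trajectories. For trajectories that go around both foci, the $(2,1)$ resonance of [2] consists of parallelograms whose area is not constant.

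**Lemma 3.** *Let $q=1$ and let $N\to\infty$ through odd values. Then $\rho_r\to\rho_s$ and $\kappa_r$ stays bounded, uniformly for $\beta$ in a compact subset of $(0,\infty)$.*

*Proof.* We have $K=N\mu/2\to\infty$. Hence $1-m\sim16\exp(-2K)$, $\mu\to\operatorname{artanh}e$ and $\rho_r\to\rho_s$. Next, $\tilde K'/\tilde K=2K'/\mu\to\pi/\operatorname{artanh}e$. So $\tilde k$ has a limit in $(0,1)$, and $M=2\tilde K/\mu$ has a positive limit. The term $N(E/K-1+m)$ is bounded. Since $\partial_mK\sim1/(2-2m)$ and $\partial_m\mu$ is bounded, (5) gives $m_r'=O(K(1-m))$. As $\ell\le4aN$, we get $\ell m_r'\to0$. Thus $B$ is bounded, and so is $\kappa_r$. ∎

Next we put the exact system in Hamiltonian form. The transformation below is essentially that of [2]. We need it to make the wall a coordinate surface and the Hamiltonian continuous across it.

**Lemma 4.** *Let $(\rho,\beta)$ range over a compact part of the librating domain, and let $|I|$ be large. There are canonical variables $(\varphi,I)\in\mathbb T^2\times\mathbb R^2$ and a new time in which the billiard has the time-periodic Hamiltonian*
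$$H=H_0(I,\beta(t))+H_1(\varphi,I,t)+H_2(\varphi,I,t). \tag{11}$$
*Collisions occur at $\varphi_2\in\pi\mathbb Z$, and $(\varphi,I)$ is continuous there. The function $H$ and its $I$-derivatives are continuous, and $H$ is smooth on each closed strip between these walls. The term $H_1$ is homogeneous of degree one in $I$. Derivatives of $H_2$ of order $j$ in $I$ are $O(|I|^{-j})$, as are their derivatives in $\varphi$. The new $I$ differs from (3) by $O(1)$, the new time differs from the old by $O(1/h)$, and*
$$\varphi=\big(\pi\tau_1/2K,\ \pi\tau_2/2(K-\mu)\big)+O(1/h).$$

*Proof.* Put $v=\beta\eta$, so that the walls are $\eta=\pm1$. Remove the term of (1) linear in $\dot\eta$ by subtracting a total derivative. The Hamiltonian becomes
$$\frac{(p_u-\mathcal A)^2+p_\eta^2/\beta^2}{2g}+V_1,$$
where $p_u$ now denotes the canonical momentum and $\mathcal A,V_1$ are smooth functions of $(u,\eta,t)$. A collision only reverses $p_\eta$. Unfold the motion by setting $\eta=\chi(\zeta)$, where $\chi$ is even and 4-periodic and equals $1-\zeta$ on $[0,2]$. Then $p_\zeta=|p_\eta|$ is continuous.

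Let $-Z$ be conjugate to $t$. Subtracting $Z$ from the Hamiltonian and multiplying by $g$, we obtain the motion on the zero level of
$$\mathcal H=\Big[\frac{p_u^2}2+Z\cos^2u\Big]+\Big[\frac{p_\zeta^2}{2\beta^2}-Z\cosh^2(\beta\chi)\Big]-\mathcal Ap_u+\frac{\mathcal A^2}2+gV_1.$$
Let $S_1(u,I_1,Z)$ and $S_2(\zeta,I_2,Z,t)$ generate the action-angle variables of the two brackets, with $S_2=0$ at $\zeta=0$. Apply the transformation generated by
$$-\bar Zt+S_1(u,I_1,\bar Z)+S_2(\zeta,I_2,\bar Z,t).$$
It gives $\varphi_i=\partial S_i/\partial I_i$, $\ \bar t=t-\partial_{\bar Z}(S_1+S_2)$ and $Z=\bar Z-\partial_tS_2$. It is continuous, and smooth up to the walls on each side. Since $S_2=\pi jI_2$ at $\zeta=2j$, the walls are exactly $\varphi_2\in\pi\mathbb Z$.

Scale the momenta by $1/\varepsilon$ and $Z,\bar Z$ by $1/\varepsilon^2$. Then the transformation and $\varepsilon^2\mathcal H$ are smooth in $\varepsilon$ at $\varepsilon=0$. At $\varepsilon=0$ the equation $\mathcal H=0$ has the solution $\bar Z=H_0$, and $\partial_{\bar Z}\mathcal H=\langle\cos^2u\rangle-\langle\cosh^2v\rangle<0$, where the brackets denote averages over the angles. The implicit function theorem gives $\bar Z=H(\varphi,I,\bar t)$, which is the Hamiltonian for the time $\bar t$. Its Taylor expansion in $\varepsilon$ gives (11). The smooth pieces of $H$ agree on the walls, and hence so do their $I$-derivatives. ∎

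From now on we use these variables. For a given resonance put
$$n=(1,-r),\qquad\gamma=n\cdot\varphi,\qquad d=m(I,\beta)-m_r(\beta).$$
On the frozen resonant torus $\gamma=\pi\xi/2K$, so we may regard $\Phi$ as a function of $(\gamma,t)$. Along trajectories,
$$\dot d=f+O(1/|I|),\qquad f=-\partial_Im\cdot\partial_\varphi H_1+\partial_td. \tag{12}$$
The function $f$ is bounded, piecewise smooth and homogeneous of degree zero.

*The mean of $f$ over a closed frozen orbit is $\Phi/\ell$.* Indeed, on the wall, $d$ differs from the quantity in Lemma 2 by $\varepsilon$ times a smooth function of the scaled variables, with $\varepsilon\asymp1/h$. Over $2N$ links this difference changes by $O(h^{-2})$, and the links take time $\ell/h+O(h^{-2})$.

We can now describe the captured motions. A *capture segment* is a resonance with odd $N$ together with a closed time interval on which the resonance exists and $|\omega|>\kappa_r|\dot\beta|>0$. Fix finitely many capture segments and a number $\delta>0$. An *itinerary* is a continuous curve $I^*(t)$, $t\in\mathbb R$, whose ratio $\rho^*=I_1^*/I_2^*$ satisfies $\delta\le\rho^*\le\rho_s(\beta(t))-\delta$. We require it to be constant outside a family of disjoint translates of the chosen segments by multiples of the period. On each of these translates we require
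$$\rho^*=\rho_r(\beta(t)),\qquad I_2^*+rI_1^*=\text{const}. \tag{13}$$

**Theorem 1.** *There are constants $R_0$ and $C$ with the following property. For every itinerary with $|I^*(t)|\ge R_0$ for all $t$, there is a billiard trajectory such that*
$$|I(t)-I^*(t)|\le C|I^*(t)|^{2/3}\qquad\text{for all }t\in\mathbb R. \tag{14}$$

*Proof.* Put $R(t)=|I^*(t)|$ and $\Omega^*=\Omega(I^*,\beta)$. All constants below depend only on the billiard, the chosen segments and $\delta$. Since $|\dot I^*|\le CR$, the values of $R$ on a time interval of bounded length are comparable.

*Step 1: a convex Lagrangian.* Write $I=I^*+y$ and
$$G(\varphi,y,t)=H(\varphi,I^*+y,t)-H_0(I^*,\beta)-\Omega^*\cdot y.$$
Keep the quadratic Taylor term of $H_0$. Multiply the rest of $G$ by a cutoff that equals 1 for $|y|\le\delta_0R$ and 0 for $|y|\ge2\delta_0R$. The product has $y$-Hessian $O(\delta_0+\delta_0^{-2}R^{-1})$. Choose $\delta_0$ small and then $R_0$ large. By Lemma 1, the modified $G$ satisfies $C^{-1}\le\partial_y^2G\le C$ for all $y$. At $y=0$ we have $G=O(R)$ and $\partial_yG=O(1)$. Hence $\mathcal L(\varphi,w,t)=\max_y(w\cdot y-G)$ is uniformly convex in $w$, has a bounded $w$-Hessian, and satisfies
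$$C^{-1}|w|^2-CR\le\mathcal L\le C|w|^2+CR. \tag{15}$$
It is Lipschitz in $\varphi$ with constant $CR$. For $y=\partial_w\mathcal L$, the quantities $1+|y|$ and $1+|w|$ are comparable.

*Step 2: barriers.* On a capture interval put $\sigma=\operatorname{sign}\dot\beta$. By (5) and (13), $\dot I^*=-\sigma s(t)\,n$ with $s\asymp R$ positive. Enlarge the interval at both ends by a small fixed margin, and call the result a *window*. We may assume that the windows are disjoint and that $|\omega|>\kappa_r|\dot\beta|>0$ throughout each of them. Put $s=0$ on the margins.

By Lemma 1 and (5), $-\sigma n\cdot\Omega^*$ is positive on the left margin, zero on the capture interval and negative on the right margin. On the outer halves of the margins its modulus is at least $R/C$.

The minimum point in (10) depends continuously on $\beta$. So there are a smooth function $\gamma_b(t)$ on the window and a constant $\delta_1>0$ such that
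$$\sigma\Phi(\gamma,t)\le-1/C\qquad\text{for }|\gamma-\gamma_b(t)|\le2\delta_1. \tag{16}$$
Given a lift of $\varphi$ to $\mathbb R^2$ over the window, put $x=\sigma(\gamma_b-\gamma)$.

Since $m$ increases with $\rho$, we have $R\,n\cdot\partial_Im\ge c_0>0$ for $|y|\le\delta_0R$. Choose $C_*$ with $c_0C_*\ge\sup|f|+2$ and $C_*\ge1+\sup s/R$. Let $\psi$ be a smooth convex function with $\psi=0$ on $(-\infty,0]$ and $\psi'=C_*$ on $[\delta_1,\infty)$. Then
$$U=-s\,x+R\,\psi(x)\ge-CR.$$
On the capture interval, $U\to+\infty$ as $|x|\to\infty$. Put $U=0$ outside the windows.

*Step 3: minimization.* Take a long interval $[t',t'']$ whose ends lie outside the windows. Minimize
$$\int_{t'}^{t''}\big[\mathcal L(\varphi,\dot\varphi-\Omega^*,t)+U\big]\,dt \tag{17}$$
over all $W^{1,2}$ curves on $\mathbb T^2$ with free ends, and over an independent choice of lift on each window. The functional is lower semicontinuous, and it is coercive in the curve and in the lifts. So a minimizer exists. Along it put $w=\dot\varphi-\Omega^*$ and $y=\partial_w\mathcal L$.

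Vary the minimizer by small multiples of $\pm\nu(t)$, where $\nu$ is a test function. This gives $|\int y\cdot\dot\nu\,dt|\le C\int R|\nu|\,dt$. Thus $y$ is Lipschitz, with $|\dot y|\le CR$, and $\varphi$ is $C^1$.

Every instant lies in a subinterval, of length between 1 and $C$, whose ends are not inside windows. On such a subinterval, compare the minimizer with a curve that has the same end points on the torus and a constant $w=O(1)$. On each window choose its lift so that $|x|\le2\pi$ at the start of the capture. For this curve $\dot x=-\sigma n\cdot\Omega^*+O(1)$. Hence $x=O(1)$ on the capture interval, and $x\le C$ on the margins. So the comparison curve has action at most $CR$.

By (15) and $U\ge-CR$, the minimizer satisfies $\int|y|^2dt\le CR$ on the subinterval. Together with $|\dot y|\le CR$, this gives $|y|^2\min(1,|y|/R)\le CR$ at every point. Therefore
$$|y|\le CR^{2/3}. \tag{18}$$

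For large $R_0$ the cutoff is thus inactive. Also $\dot\varphi_2>0$, so the walls are crossed at isolated instants. Between them the Euler–Lagrange equations hold. The force coming from $-sx$ cancels $\dot I^*$, and for $I=I^*+y$ the equations read
$$\dot\varphi=\partial_IH,\qquad\dot I=-\partial_\varphi H-\sigma R\,\psi'(x)\,n. \tag{19}$$
The last term is present only in the windows. We must show that it vanishes.

*Step 4: the barrier is not crossed.* Put $Y=-\sigma d$. By Lemma 1, (12) and (19),
$$\dot x=\Gamma Y+O(1),\qquad\dot Y=-\sigma f+(R\,n\cdot\partial_Im)\,\psi'(x)+O(1/R), \tag{20}$$
where $\Gamma\asymp R$ is positive. By (18), $\dot x=-\sigma n\cdot\Omega^*+O(R^{2/3})$. So $x$ increases on the outer half of the left margin and decreases on the outer half of the right margin. Its maximum over the window is therefore attained at a point $t_0$ away from the ends. There $\dot x=0$, so $Y(t_0)=O(1/R)$.

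Suppose that $x(t_0)>0$. Fix a large constant $D$, and consider the times $0\le t-t_0\le D/R$, with $R=R(t_0)$. On this interval $\varphi$ stays within $O_D(1/R)$ of a closed frozen orbit, and $x$ changes by $O_D(1/R)$.

If $x(t_0)>3\delta_1/2$, then $\psi'=C_*$ on this interval, and $\dot Y\ge1$. If $x(t_0)\le3\delta_1/2$, then (16) shows that the mean of $-\sigma f$ over the closed orbit is at least $1/C$, while the term with $\psi'$ is nonnegative. Integrate (20) over complete periods of the closed orbit, and bound the incomplete period by $C/R$. In both cases
$$Y(t)\ge(t-t_0)/C-C/R.$$
Here $C$ is independent of $D$, provided that $R_0$ is large in terms of $D$. The first equation in (20) now gives
$$x(t_0+D/R)-x(t_0)\ge(D^2/C-CD)/R.$$
This is positive for large $D$, which contradicts the choice of $t_0$.

Hence $x\le0$ on every window, and the minimizer is a billiard trajectory. Let $t'\to-\infty$ and $t''\to+\infty$. By (18), a subsequence of the initial data at $t=0$ converges. The collisions are transversal, so the limit is a trajectory that satisfies (18) for all $t$. Returning to the original actions and time adds $O(1)$ to the left side of (14). ∎

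In particular, the adiabatic invariants can change by a fixed fraction in a fixed time, however fast the particle is. The next theorem shows that (10) is sharp, apart from the case of equality.

**Theorem 2.** *Consider a sequence of trajectories on a fixed time interval, with $R_j=|I^{(j)}(0)|\to\infty$, that stay in a compact part of the librating domain of $(\rho,\beta)$. A subsequence of $I^{(j)}/R_j$ converges uniformly to a Lipschitz curve $I^*$. For almost every $t$, either $\dot I^*=0$, or $I^*(t)$ lies on a resonance with odd $N$, $|\omega|\ge\kappa_r|\dot\beta|>0$, and $\dot I^*$ is given by differentiating (13).*

*Proof.* The bound $|\dot I|\le C|I|$ gives compactness and $I^*\ne0$. Let $I^*$ be differentiable at $t_0$. Divide $[t_0,t_0+\vartheta]$ into pieces of length $D/R_j$. Let $j\to\infty$, then $\vartheta\to0$, and then $D\to\infty$. After the first two limits, each piece is a segment of the linear flow with frequency $\Omega(I^*(t_0),\beta(t_0))$.

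If $r$ is irrational, this flow is uniformly equidistributed. The mean of $\partial_\varphi H_1$ over the torus is zero, because $H_1$ is continuous and piecewise smooth. So $\dot I^*(t_0)=0$.

If $r$ is rational, the mean of $\Omega\cdot\partial_\varphi H_1$ over each closed orbit is zero. So $\dot I^*(t_0)$ is parallel to $n$. By (12), the derivative of $d$ along $I^*$ lies between $\min\Phi/\ell$ and $\max\Phi/\ell$. This derivative vanishes at almost every point of the set $\{d=0\}$, and there are only countably many resonances. At such points $\dot\rho^*=\rho_r'\dot\beta$, and $\Phi$ has a zero. If $\dot\beta=0$, then $\dot I^*=0$. Otherwise (8) and (9) force $N$ to be odd and $|\omega|\ge\kappa_r|\dot\beta|$. ∎

Thus, without rotation, librating trajectories are never captured in this sense.

We turn to the effect of repeated captures. Let $\mathcal E(t)$ be the kinetic energy of the particle in the original frame.

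**Theorem 3.** *(a) Suppose that the eccentricity is not constant, and that $\omega\ne0$ at the instants when it is minimal. Then there are $\alpha,C,W_0>0$ with the following property. For every function $W:\mathbb R\to[W_0,\infty)$ with*
$$|\ln W(t)-\ln W(t')|\le\alpha|t-t'|,$$
*there is a trajectory with $C^{-1}W(t)\le\mathcal E(t)\le CW(t)$ for all $t$. In particular, there is a trajectory with $\mathcal E(t)\asymp\exp(\alpha|t|)$.*

*(b) If the eccentricity is constant, every trajectory satisfies $\mathcal E(t)\le C(1+\mathcal E(0)+t^2)$ for as long as it is defined.*

*Proof.* The original and rescaled times are comparable, and $\mathcal E\asymp|I|^2$ for fast librating trajectories.

(a) Let $\beta_*=\max\beta$, which corresponds to the minimal eccentricity. Let $\kappa_0$ be the bound of Lemma 3 on the range of $\beta$. Where $\beta=\beta_*$, we have $\dot\beta=0$ and $\omega\ne0$. By compactness there is $\beta_0\in(\min\beta,\beta_*)$ such that $|\omega|>\kappa_0|\dot\beta|$ whenever $\beta\ge\beta_0$.

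Since $\rho_s(\beta_0)>\rho_s(\beta_*)$, Lemma 3 provides two resonances $r_1<r_2$, with odd $N$ and $\kappa_{r_i}\le\kappa_0$, such that
$$\rho_{r_i}(\beta_*)<\rho_s(\beta_*)<\rho_{r_i}(\beta_0),\qquad i=1,2.$$
Every $\rho_0$ slightly below $\rho_s(\beta_*)$ therefore equals $\rho_{r_i}(\beta_i)$ for some $\beta_i\in(\beta_0,\beta_*)$. By (5) and Sard's theorem, we can choose $\rho_0$ so that $\beta_1$ and $\beta_2$ are regular values of $\beta(t)$. By periodicity, each of them is taken both with $\dot\beta>0$ and with $\dot\beta<0$.

Hence there are $\rho_-<\rho_0<\rho_+<\rho_s(\beta_*)$ and four capture segments, two for each resonance. On one of the two, $\rho_{r_i}$ rises from $\rho_-$ to $\rho_+$, and on the other it falls back. The whole interval $[\rho_-,\rho_+]$ lies in the librating domain at all times.

Divide time into blocks of four periods. Starting from $\rho^*=\rho_-$, rise with $r_1$ in the first half of a block and fall with $r_2$ in the second half. By (13), $I_2^*(1+r\rho^*)$ is conserved during each capture. So the block returns $\rho^*$ to $\rho_-$ and multiplies $I^*$ by
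$$\Lambda=\frac{(1+r_1\rho_-)(1+r_2\rho_+)}{(1+r_1\rho_+)(1+r_2\rho_-)}=1+\frac{(r_2-r_1)(\rho_+-\rho_-)}{(1+r_1\rho_+)(1+r_2\rho_-)}>1. \tag{21}$$
Exchanging the two resonances gives the factor $\Lambda^{-1}$.

Choose $\alpha$ so that $W$ changes by a factor of at most $\Lambda^2$ over a block. Start with $|I^*(0)|^2=W(0)$. On each successive block, multiply $I^*$ by $\Lambda$ if $|I^*|^2\le W$ at the start of the block, and by $\Lambda^{-1}$ otherwise. Proceed in the same way backwards in time. Then $|I^*|^2/W$ stays in $[\Lambda^{-4},\Lambda^4]$ at the ends of the blocks, so $|I^*|^2\asymp W$ for all $t$. For large $W_0$, Theorem 1 applies to this itinerary and gives the required trajectory.

(b) The wall is now at rest in the coordinates of (1), so collisions preserve $h^2/2+V$. Between collisions, the derivative of this quantity is $\partial_tV-\dot\omega\,z\wedge\dot z=O(1+h)$. Hence $h$ grows at most linearly. ∎

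Part (b) is the elementary counterpart of the remark in [2] that no resonances are crossed when $a/c$ is constant. Together with part (a), it gives a dichotomy for every nowhere vanishing angular velocity, and in particular for the uniform rotation of [2]: the energy can grow exponentially exactly when the shape of the ellipse changes. By [6], faster than exponential growth is impossible.

We do not determine the largest exponent $\alpha$ or the measure of the accelerating set. Theorems 1 and 2 do not cover trajectories with elliptic caustics, for which $H_0$ is not convex.
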